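\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oW}{\overline{W}}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\Fh}{F_{\rm hom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
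\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[The optimal monotonicity condition for convex homogenization]{The optimal monotonicity condition for stochastic homogenization of convex vectorial integral functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random convex functionals
$$
u\mapsto\int_D W(\w,\tfrac x\e,\nabla u)\dx,\qquad u:D\subset\R^d\to\R^m,
$$
for which $W$ and its Fenchel conjugate are merely integrable in $\w$. Ruf and Sch\"affner proved homogenization if, in addition, $W$ is either $p$-coercive with $p>d-1$ or monotone under the deletion of rows of the gradient. We replace this alternative by one weaker condition. Let $\K$ be the semigroup of matrices $A$ with $W(\w,x,A\xi)\lesssim W(\w,x,\xi)$, and let $W$ be $p$-coercive modulo a subspace $N\subset\R^m$, where $N=\R^m$ is allowed.
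\begin{itemize}
\item[$\bullet_1$] Homogenization holds if every $\K$-invariant subspace of $N+iN$ is the kernel of a projection in $\K$. For instance, it suffices that $\K$ contains two generic matrices, however small.
\item[$\bullet_2$] For $d\geq3$ this criterion is exact. Every homogeneous, transitive, Lipschitz monotonicity condition that violates it is satisfied by a periodic integrand which does not homogenize along any subsequence.
\end{itemize}
We also show that the homogenized integrand inherits differentiability without an evenness assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the structure conditions that are needed to homogenize convex functionals of vector-valued maps. Let $D\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain and
\begin{equation}\label{intro:F}
F_\e(\w,u,D)=\int_DW(\w,\tfrac x\e,\nabla u(x))\dx,\qquad u\in W^{1,1}(D)^m,
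\end{equation}
where $W\geq0$ is stationary, ergodic and convex in its last variable. Under standard $p$-growth, the almost sure $\Gamma$-convergence of \eqref{intro:F} to a deterministic functional $\int_D\Wh(\nabla u)\dx$ goes back to Dal Maso and Modica \cite{DM}. M\"uller \cite{Mu}, in the periodic case, and Duerinckx and Gloria \cite{DG} removed the polynomial upper bound for $p$-coercive integrands with $p>d$.

Our starting point is the theorem of Ruf and Sch\"affner \cite{RS}. They assume that $W(\cdot,0,\xi)$ and its conjugate $W^*(\cdot,0,\xi)$ have finite expectation, and that one of the following holds:
\begin{itemize}
\item[(a)] $W(\w,x,\widetilde\xi)\lesssim W(\w,x,\xi)$ whenever $\widetilde\xi$ arises from $\xi$ by replacing some rows by zero;
\item[(b)] $W(\w,x,\xi)\geq|\xi|^p$ for some $p>d-1$.
\end{itemize}
Condition (a) is designed for componentwise truncation, and it is noted in \cite{RS} that other truncations call for other conditions. Radial truncations as in \cite{CDSZ} have since been used by Aruta, Prinari and Solombrino \cite{APS} for possibly nonconvex integrands comparable to a radial generalized Orlicz function with polynomial bounds.

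Here we determine which conditions of this kind imply homogenization. The relevant object is the convex semigroup
$$
\K(W)=\{A\in\R^{m\times m}:\ W(\w,x,A\xi)\lesssim W(\w,x,\xi)\}.
$$
Let $N\subset\R^m$ be a subspace such that $W$ is $p$-coercive, $p>d-1$, in the components of $u$ orthogonal to $N$. For $N=\R^m$ this is no restriction. Theorems \ref{t.free} and \ref{t.Dir} give $\Gamma$-convergence, without and with boundary data, under the \emph{projection property}:
\begin{equation}\label{intro:P}
\text{every $\K(W)$-invariant complex subspace of $N+iN$ is the kernel of a projection in $\K(W)$.}
\end{equation}
Theorem \ref{t.opt} is the converse for $d\geq3$. It concerns general conditions of the form ``$W(\w,x,\zeta)\lesssim W(\w,x,\xi)$ for all $\zeta\in M(\xi)$'', with $M$ as in Definition \ref{d.M}. Such a condition, together with coercivity modulo $N$, implies homogenization if and only if the left multiplications that it contains have the projection property.

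Let us point out some consequences.
\begin{itemize}
\item[(i)] Conditions (a) and (b) are the cases $N=\R^m$ with the coordinate projections, and $N=\{0\}$. They can be mixed: each row may be either deletable or $p$-coercive.
\item[(ii)] If $\K(W)$ contains matrices without a common nontrivial invariant subspace in $\mathbb C^m$, then \eqref{intro:P} holds. Two generic matrices suffice. They may be arbitrarily small, and $W$ need not be even, doubling or comparable to a radial function.
\item[(iii)] For $m=2$ and $d\geq3$, invariance up to constants under the six symmetries of a triangle implies homogenization, whereas invariance up to constants under $SO(2)$ does not. Likewise, (a) ceases to be sufficient if $\widetilde\xi$ is replaced by $c\,\widetilde\xi$ with any $c\in(0,1)$.
\end{itemize}

The correctors and the $\Gamma$-liminf inequality of \cite{RS} need neither (a) nor (b), and we use them as they are. For the upper bound we follow the scheme of \cite{Mu,RS}, including the cut-off functions adapted to good spheres of \cite{BC,BS,RS,KRS}. The new ingredient is Proposition \ref{p.trunc}. It derives from \eqref{intro:P} a map $T:\R^m\to\R^m$ which is close to the identity near $0$, is bounded in the directions of $N$, and satisfies the differential inclusion $DT\in\K(W)$.

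For the converse we build a periodic medium in which maps of finite energy are forced to imitate solutions of this inclusion. Its components have known ancestors: cones touching at a point, as in Zhikov's examples of the Lavrentiev phenomenon \cite{Zh}; thin stiff fibres, which cause nonlocal effects \cite{BB}; and the realization of prescribed interactions by thin structures in three dimensions \cite{CS}. To our knowledge, the criterion \eqref{intro:P} and both of its implications are new.

Finally, the differentiability of $\Wh$ and the Euler--Lagrange equations are obtained in \cite{RS} for almost even integrands, and the general case is left open there. Proposition \ref{p.EL} removes this restriction.

Section \ref{s.prelim} contains notation and assumptions, Section \ref{s.results} the results and Section \ref{s.proofs} their proofs. Two algebraic lemmas and an approximation result are proved in the appendices.

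\section{Preliminaries and notation}\label{s.prelim}

\subsection{General notation}
Matrices carry the Euclidean scalar product $\langle\cdot,\cdot\rangle$ and the associated norm. A \emph{projection} is a real matrix with $P^2=P$, not necessarily orthogonal. A \emph{polytope} is the convex hull of a finite set. We write $\co$ for the convex hull and $\ri$ for the relative interior. Given a subspace $N\subset\R^m$, the letter $\pi$ denotes the orthogonal projection onto $N^\perp$. We set $Q=(-\frac12,\frac12)^d$, and periodic means $\mathbb Z^d$-periodic. Limits $\e\to0$ are taken along arbitrary sequences, and the constant $C$ may change from line to line. Statements of \cite{RS} are numbered as in the arXiv version of March 2023.

\subsection{Stationarity and ergodicity}
Let $(\Omega,\mathcal F,\mathbb P)$ be a complete probability space with a jointly measurable, measure-preserving, ergodic action $\{\tau_x\}_{x\in\R^d}$. Periodic media correspond to the torus $\Omega=\R^d/\mathbb Z^d$ with its translations. We use the ergodic theorem in the form of \cite[Lemma 4.1]{RR}.

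\begin{lemma}\label{l.erg}
Let $g\in L^1(\Omega)$. Almost surely, $g(\tau_{\cdot/\e}\w)\rightharpoonup\E[g]$ weakly in $L^1(O)$ for every bounded measurable $O\subset\R^d$. In particular, these functions are equi-integrable on $O$.
\end{lemma}

\subsection{Convex matrix semigroups}
By a \emph{convex semigroup} we mean a convex set $\K\subset\R^{m\times m}$ that contains $0$ and $I$ and is closed under products.

\begin{definition}\label{d.P}
A convex semigroup $\K$ has the \emph{projection property} on a subspace $N\subset\R^m$ if every $\K$-invariant complex subspace $Z\subset N+iN$ is the kernel in $\mathbb C^m$ of a projection $P\in\K$.
\end{definition}

The property persists when $\K$ is enlarged or $N$ is made smaller.

\subsection{Framework and assumptions}
For nonnegative functions on $\Omega\times\R^{m\times d}$ we write $f\lesssim g$ if there are $C<\infty$ and $\Lambda\in L^1(\Omega)$ such that $f(\w,\xi)\leq Cg(\w,\xi)+\Lambda(\w)$ for a.e.\ $\w$ and all $\xi$. The functional \eqref{intro:F} is extended by $+\infty$ to $L^1(D)^m$.

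\begin{assumption}\label{a.1}
There is a jointly measurable $\oW:\Omega\times\R^{m\times d}\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[(A1)] $W(\w,x,\xi)=\oW(\tau_x\w,\xi)$.
\item[(A2)] $\oW(\w,\cdot)$ is convex for a.e.\ $\w$.
\item[(A3)] For all $s>0$, both $\oW_s:=\sup_{|\xi|\leq s}\oW(\cdot,\xi)$ and $\sup_{|\xi|\leq s}\oW^*(\cdot,\xi)$ belong to $L^1(\Omega)$.
\item[(P)] There are a subspace $N\subset\R^m$ and an exponent $p>d-1$ (or $p=1$ if $d=2$) such that $|\pi\xi|^p\lesssim\oW(\w,\xi)$ and
$$
\K(W):=\{A\in\R^{m\times m}:\ \oW(\w,A\xi)\lesssim\oW(\w,\xi)\}
$$
has the projection property on $N$.
\end{itemize}
\end{assumption}

\begin{remark}\label{r.ass}
(i) By (A2) and (A3), $\K(W)$ is a convex semigroup. By convexity, $C$ and $\Lambda$ can be chosen uniformly for $A$ in any polytope contained in $\K(W)$.

(ii) In (P) we may assume that $N$ is $\K(W)$-invariant. Indeed, $N'=\{y:Ay\in N\text{ for all }A\in\K(W)\}$ is an invariant subspace of $N$. It is the common kernel of finitely many matrices $\pi A_j$ with $A_j\in\K(W)$. Hence the associated projection satisfies $|\pi'\xi|^p\leq C\sum_j|\pi A_j\xi|^p\lesssim\oW(\w,\xi)$.

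(iii) Conditions (A1)--(A3) are those of \cite{RS}. Suppose that $\oW$ controls the $p$-th power of the first $k$ rows, and that $I-e_j\otimes e_j\in\K(W)$ for $j>k$. Take $N={\rm span}\{e_{k+1},\dots,e_m\}$. Every invariant subspace of $N+iN$ is spanned by some of these $e_j$, so (P) holds. The cases $k=0$ and $k=m$ cover (a) and (b), which are called (A4) and (A5) in \cite{RS}.

(iv) For $d=2$, (A3) implies (P) with $N=\{0\}$ and $p=1$. This endpoint comes from the cut-off lemma of \cite{KRS}; our concern is $d\geq3$.
\end{remark}

\begin{example}\label{ex.pos}
If $\K(W)$ has no invariant subspace in $\mathbb C^m$ other than $\{0\}=\ker I$ and $\mathbb C^m=\ker0$, then (P) holds with $N=\R^m$. This covers the following cases, where $m\geq2$, $1<r\leq d-1$ and $0\leq a\in L^1(\Omega)$.
\begin{itemize}
\item[1)] $\K(W)$ contains a generic pair of matrices, or a group acting irreducibly on $\mathbb C^m$. Examples are the symmetry group of a regular simplex, and $SO(m)$ for $m\geq3$.
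\item[2)] $\oW(\w,\xi)=|\xi|^r+a(\w)\exp|S(\w)\xi|$, where $S,S^{-1}\in L^\infty(\Omega)^{m\times m}$. All small matrices belong to $\K(W)$. A projection in $\K(W)$ must be orthogonal for the norm $|S(\w)\cdot|$ for a.e.\ $\w\in\{a>0\}$. So if the essential range of $S$ on this set has interior points, (a) fails in every basis. If $\mathbb P(a=0)>0$, then (b) fails as well.
\item[3)] $\oW(\w,\xi)=|\xi|^r+a(\w)\exp\big(\sum_j\dist(\xi e_j,\mathcal C)\big)$, where $\mathcal C\subset\R^m$ is a closed convex cone that has interior points and contains no line. Then $\K(W)$ contains $y\otimes y'$ for all unit vectors $y\in\mathcal C$ and $y'$ in the dual cone. These matrices span $\R^{m\times m}$.
\end{itemize}
\end{example}

To state the converse we need a general notion of monotonicity condition.

\begin{definition}\label{d.M}
A \emph{monotonicity structure} assigns to every $\xi\in\R^{m\times d}$ a compact convex set $M(\xi)\subset\R^{m\times d}$ such that
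\begin{itemize}
\item[(M1)] $0,\xi\in M(\xi)$ and $M(t\xi)=tM(\xi)$ for $t\geq0$;
\item[(M2)] $M(\zeta)\subset M(\xi)$ whenever $\zeta\in M(\xi)$;
\item[(M3)] $M$ is Lipschitz continuous for the Hausdorff distance.
\end{itemize}
It determines the compact convex semigroup
$$
\K_M=\{A\in\R^{m\times m}:\ A\xi\in M(\xi)\text{ for all }\xi\}.
$$
A subspace $N\subset\R^m$ is \emph{$M$-stable} if $\pi\xi=0$ and $\zeta\in M(\xi)$ imply $\pi\zeta=0$. We denote by $\mathcal W(M,N)$ the class of integrands satisfying (A1)--(A3) and
$$
\max_{\zeta\in M(\xi)}\oW(\w,\zeta)\lesssim\oW(\w,\xi),\qquad|\pi\xi|^p\lesssim\oW(\w,\xi)\quad\text{for some }p>d-1.
$$
\end{definition}

Every compact semigroup $\mathcal S$ of linear maps on $\R^{m\times d}$ gives the structure $M(\xi)=\co(\{0,\xi\}\cup\mathcal S\xi)$. This includes (a), and invariance up to constants under any compact group acting on the target, on the domain or on both. The columnwise condition mentioned in the introduction of \cite{RS} corresponds to $M(\xi)=\{\zeta:|\zeta e_j|\leq|\xi e_j|\text{ for all }j\}$. The subspace $N=\R^m$ is always stable.

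\section{Main results}\label{s.results}

Let $F_{\rm pot}$ be the space of $h\in L^1(\Omega)^{m\times d}$ such that $\E[h]=0$ and the rows of $x\mapsto h(\tau_x\w)$ are almost surely curl-free. We set
\begin{equation}\label{eq:Whom}
\Wh(\xi)=\inf_{h\in F_{\rm pot}}\E[\oW(\cdot,\xi+h)],\qquad\Fh(u)=\int_D\Wh(\nabla u)\dx,
\end{equation}
with $\Fh=+\infty$ outside $W^{1,1}(D)^m$. We begin with the unconstrained functionals.

\begin{theorem}\label{t.free}
Under Assumption \ref{a.1}, the functionals $F_\e(\w,\cdot,D)$ almost surely $\Gamma$-converge in $L^1(D)^m$ to $\Fh$. The integrand $\Wh$ is finite, convex and superlinear, and
\begin{equation}\label{eq:inherit}
|\pi\xi|^p\leq C(\Wh(\xi)+1),\qquad\Wh(A\xi)\leq C_A(\Wh(\xi)+1)\quad\text{for all }A\in\K(W).
\end{equation}
\end{theorem}

For $g\in W^{1,\infty}(\R^d)^m$ and $f\in L^d(D)^m$, let $F_{\e,f,g}(\w,u)=F_\e(\w,u,D)-\int_Df\cdot u\dx$ if $u\in g+W^{1,1}_0(D)^m$, and $+\infty$ otherwise. Define $F_{{\rm hom},f,g}$ from $\Fh$ in the same way.

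\begin{theorem}\label{t.Dir}
Let Assumption \ref{a.1} hold and let $f_\e\rightharpoonup f$ in $L^d(D)^m$. Almost surely, $F_{\e,f_\e,g}(\w,\cdot)$ $\Gamma$-converges in $L^1(D)^m$ to $F_{{\rm hom},f,g}$. Sequences along which $F_{\e,f_\e,g}(\w,\cdot)$ is bounded above are relatively compact weakly in $W^{1,1}(D)^m$ and strongly in $L^{d/(d-1)}(D)^m$.
\end{theorem}

The next theorem identifies all monotonicity structures that guarantee homogenization.

\begin{theorem}\label{t.opt}
Let $d\geq3$, let $M$ be a monotonicity structure and let $N$ be $M$-stable. The following are equivalent:
\begin{itemize}
\item[i)] $\K_M$ has the projection property on $N$;
\item[ii)] for every $W\in\mathcal W(M,N)$, the functionals $F_\e(\w,\cdot,D)$ almost surely $\Gamma$-converge in $L^1(D)^m$ to a functional of the form $\int_Df(\nabla u)\dx$.
\end{itemize}
More precisely, if i) fails and $d-1<p<d<q$, there is a periodic $W\in\mathcal W(M,N)$ with
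\begin{equation}\label{eq:growth}
|\xi|^{d-1}+|\pi\xi|^p\leq W(x,\xi)\leq a(x)(1+|\xi|^q),\qquad a\in L^1(Q),
\end{equation}
such that, for a.e.\ shift $\w$, no subsequence of $F_\e(\w,\cdot,D)$ $\Gamma$-converges to a functional of this form.
\end{theorem}

\begin{example}\label{ex.neg}
Let $d\geq3$ and $m\geq2$. Condition i) fails in the following cases, with $N=\R^m$ in 2)--4).
\begin{itemize}
\item[1)] $M(\xi)=\co\{0,\xi\}$ and $N\neq\{0\}$. Here $\K_M=[0,1]I$, and every line in $N$ is invariant. So (b) cannot be weakened to $p=d-1$, not even in a single component.
\item[2)] $m=2$ and $M(\xi)=\co(SO(2)\xi)$. Testing with a matrix of rank two gives $\K_M=\co SO(2)$, which leaves $\mathbb C(e_1+ie_2)$ invariant.
\item[3)] $m=d$ and $M(\xi)=\co(\{0\}\cup\{R\xi R^T:R\in O(d)\})$, the isotropy of linear elasticity. Testing with $\xi=I$ gives $\K_M=[0,1]I$.
\item[4)] $M(\xi)$ is the convex hull of $\xi$ and all $c\,\widetilde\xi$, with $\widetilde\xi$ as in (a) and $c\in(0,1)$. Testing with $e_j\otimes e_1$ and $(e_1+e_2)\otimes e_1$ shows that $\K_M$ consists of diagonal matrices and does not contain $I-e_1\otimes e_1$.
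\end{itemize}
\end{example}

\begin{remark}
Theorem \ref{t.opt} is a statement about classes; an individual integrand can homogenize without (P). Since $M(\xi)$ is compact and the inequalities hold up to constants, it does not classify the smaller classes obtained by imposing a doubling condition, an exact symmetry, or coercivity modulo $N$ with $p\geq d$. Theorems \ref{t.free} and \ref{t.Dir} do not require $\K(W)$ to be bounded or closed.
\end{remark}

We conclude with the Euler--Lagrange equations; see \cite{KK} for related results without growth conditions.

\begin{proposition}\label{p.EL}
Assume (A1)--(A3), and let $\oW(\w,\cdot)$ be differentiable for a.e.\ $\w$.
\begin{itemize}
\item[i)] $\Wh\in C^1$ and $\partial_\xi\Wh(\xi)=\E[\partial_\xi\oW(\cdot,\xi+h_\xi)]$ for any minimizer $h_\xi$ in \eqref{eq:Whom}.
\item[ii)] Almost surely, every minimizer $u$ of $F_{\e,f,g}(\w,\cdot)$ satisfies
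$$
\int_D\langle\partial_\xi W(\w,\tfrac x\e,\nabla u),\nabla\varphi\rangle-f\cdot\varphi\dx\geq0
$$
for all $\varphi\in W^{1,1}_0(D)^m$ with $F_\e(\w,u+\varphi,D)<\infty$, and the integral vanishes for all $\varphi\in W^{1,\infty}_0(D)^m$. The same holds for $F_{{\rm hom},f,g}$.
\end{itemize}
\end{proposition}

\section{Proofs}\label{s.proofs}

We apply Lemma \ref{l.erg} only to countably many functions. These are the suprema in (A3) with $s\in\N$, the functions $\oW(\cdot,\xi+h_\xi)$ with $\xi$ rational, and the functions $\Lambda$ belonging to the coercivity in (P) and to the polytopes of Proposition \ref{p.trunc} with $\delta$ rational. We discard the corresponding null sets, as well as those of Proposition \ref{p.RS} for rational $\xi$.

\subsection{Preliminary results: correctors, lower bound and cut-off functions}
The following proposition collects Lemma 4.1, Lemma 4.3 and Proposition 4.9 of \cite{RS}.

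\begin{proposition}\label{p.RS}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] $\Wh$ is finite, convex and superlinear, and the infimum in \eqref{eq:Whom} is attained at some $h_\xi$. For each $\xi$ there is almost surely $\phi_\xi\in W^{1,1}_{\rm loc}(\R^d)^m$ with $\nabla\phi_\xi(x)=h_\xi(\tau_x\w)$ and $\e\phi_\xi(\cdot/\e)\to0$ in $L^1_{\rm loc}$.
\item[(ii)] Almost surely, the following holds on every bounded open set $O$. If $F_\e(\w,u_\e,O)$ is bounded, then $(\nabla u_\e)$ is weakly relatively compact in $L^1(O)$. If moreover $u_\e\to u$ in $L^1(O)^m$, then $u\in W^{1,1}(O)^m$ and
$$
\int_O\Wh(\nabla u)\dx\leq\liminf_{\e\to0}F_\e(\w,u_\e,O).
$$
\end{itemize}
\end{proposition}

We also need a simple form of \cite[Lemma 4.10]{RS} and \cite[Lemma 3.1]{KRS}.

\begin{lemma}\label{l.cut}
Let $p$ be as in (P) and let $O'\Subset O$ be concentric balls. There is $C<\infty$ such that for every $w\in W^{1,p}(O)$ there is a Lipschitz function $\eta:\R^d\to[0,1]$ with $\eta=1$ on $O'$, $\eta=0$ outside $O$, and
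$$
|\nabla\eta|\leq C,\qquad|w|\,|\nabla\eta|\leq C\|w\|_{W^{1,p}(O)}\qquad\text{a.e. in }O.
$$
\end{lemma}

\begin{proof}
Let the balls have centre $0$ and radii $r'<r$. By Fubini's theorem and Chebyshev's inequality there is $U\subset(r',r)$ with $|U|\geq(r-r')/2$ such that the $W^{1,p}$-norm of $w$ on each sphere with radius in $U$ is at most $C\|w\|_{W^{1,p}(O)}$. On these spheres $W^{1,p}$ embeds into $L^\infty$. Take $\eta(x)=|U\cap(|x|,\infty)|/|U|$.
\end{proof}

\subsection{Construction of truncation maps}

\begin{proposition}\label{p.trunc}
Let $\K$ be a convex semigroup with the projection property on a $\K$-invariant subspace $N$. There is $B\in\K$ such that for every $\delta\in(0,1)$ there is a smooth map $T:\R^m\to\R^m$ with the following properties:
\begin{itemize}
\item[(T1)] $DT$ takes its values in a polytope contained in $\K$;
\item[(T2)] $|T(y)|\leq C(1+|\pi y|)$ for some $C$ and all $y$;
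\item[(T3)] $T(y)=B_\delta y$ near $0$, where $B_\delta=(1-\delta)I+\delta B$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\A$ be the linear span of $\K$. It is an algebra, and $\ri\K$ is the interior of $\K$ in $\A$. Lemma \ref{l.structure} provides projections $E_1,\dots,E_n\in\A$ and a partial order $\preceq$ on $\{1,\dots,n\}$, and it shows that $P_J=I-\sum_{i\notin J}E_i\in\K$ for every upper set $J$. We write $E=E_1+\dots+E_n$ and $J_i=\{j:j\succeq i\}$.

Call a smooth map $T$ a \emph{truncation with linear part $B'$} if it satisfies (T1) and (T2), and $T(y)=B'y$ whenever $|Ey|<\rho$, for some $\rho>0$. Let $\cB\subset\K$ be the set of linear parts of truncations. Passing to $sT(\cdot/s)$ makes $\rho$ arbitrarily large without changing the polytope. Truncations are stable under convex combinations. Since $P_J$ commutes with $E$ and $\pi P_J=\pi$, they are also stable under $T\mapsto AT(P_J\,\cdot)$ with $A\in\K$. Thus
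\begin{equation}\label{eq:ideal}
\cB\text{ is convex},\qquad\K\,\cB\,P_J\subset\cB.
\end{equation}
Call $i$ \emph{good} if there is $B_i\in\cB$ with $B_iP_{J_i}=B_i$ such that $B_i+X\in\K$ for all sufficiently small $X\in E_i\A$.

For $\gamma>0$ we fix $L>1$ and a smooth $\chi:\R^m\to[0,1]$ such that $\chi(z)=1$ for $|z|\leq1$, $\chi(z)=0$ for $|z|\geq L$, and $|z||\nabla\chi(z)|\leq\gamma$. A slowly varying function of $\log|z|$ will do. Note that $|\nabla\chi|\leq\gamma$.

\smallskip
{\bf Step 1.} Let $J$ be an upper set of good indices. We show that there is $B\in\K$ with $(1-\delta)P_J+\delta B\in\cB$ for all $\delta\in(0,1)$.

The linear map $P_\emptyset$ vanishes on $N$, so it is a truncation. This settles the case $J=\emptyset$. Otherwise let $k=\#J$ and $B=\frac1k\sum_{i\in J}B_i$, and define
$$
c_i(y)=\prod_{j\succeq i}\chi(L^{-j}E_jy),\qquad T_0(y)=P_\emptyset y+\sum_{i\in J}c_i(y)E_iy.
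$$
Then $T_0$ satisfies (T2) and equals $P_Jy$ when $|Ey|$ is small. Since $c_i\leq c_j$ for $i\preceq j$, the sets $J(t)=\{i\in J:c_i(y)>t\}$ are upper sets, and
$$
DT_0(y)=\int_0^1P_{J(t)}\,\mathrm dt+\sum_{i\in J}X_i(y),\qquad X_i(y)=E_iy\otimes\nabla c_i(y).
$$
By Lemma \ref{l.structure}(b), $X_i\in\sum_{j\succeq i}E_i\R^{m\times m}E_j\subset E_i\A$. On the support of $c_i$ we have $|E_iy|\leq L^{i+1}\leq L^j$ for all $j\succ i$. Using $|\nabla\chi|\leq\gamma$ for these factors of $c_i$, and $|z||\nabla\chi(z)|\leq\gamma$ for the factor $j=i$, we get $|X_i|\leq C\gamma$ with $C$ independent of $\gamma$.

Let $S_i$ be a truncation with linear part $B_i$. The vector $EP_{J_i}y=\sum_{j\succeq i}E_jy$ is bounded on the support of $c_i$. After rescaling $S_i$, the map $\widetilde S_i=S_i(P_{J_i}\cdot)$ therefore has derivative $B_i$ there. For $T=(1-\delta)T_0+\frac\delta k\sum_{i\in J}\widetilde S_i$ we obtain
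$$
DT=(1-\delta)\int_0^1P_{J(t)}\,\mathrm dt+\frac\delta k\sum_{i\in J}\Big(D\widetilde S_i+\frac{(1-\delta)k}\delta X_i\Big).
$$
At each point the $i$-th bracket equals either $D\widetilde S_i$, or $B_i+X$ with $X\in E_i\A$ and $|X|\leq C\gamma/\delta$. For small $\gamma$ it thus lies in a fixed polytope in $\K$. Hence $T$ is a truncation with linear part $(1-\delta)P_J+\delta B$.

\smallskip
{\bf Step 2.} We show by downward induction that every $i$ is good.

Assume that all $j>i$ are good. Put $P=P_{J_i}$ and $P'=P_{J_i\setminus\{i\}}=P-E_i$. By Step 1, $P'$ lies in the closure of $\cB$. By \eqref{eq:ideal}, the convex set $\cB\cap P\K P'$ is then dense in $P\K P'$, so it contains $\ri(P\K P')$. Linear maps commute with $\ri$ on convex sets (see \cite[Theorems 6.3 and 6.6]{Ro} for both facts). Consequently
\begin{equation}\label{eq:PAP}
PAP'\in\cB\qquad\text{for all }A\in\ri\K.
\end{equation}
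By Lemma \ref{l.structure}, $E_i\K E_i$ is a convex semigroup with nonempty interior in the algebra of linear maps on the range of $E_i$. Lemma \ref{l.rankone} therefore gives $A\in\ri\K$ such that $E_iAE_i=a\otimes b$ has rank one. Set $B_i=PAP$. Since $AE_i=\sum_{j\preceq i}E_jAE_i$ and $PE_j=0$ for $j\prec i$, we have
$$
B_i=PAP'+a\otimes b.
$$
By \eqref{eq:PAP} there is a truncation $F$ with $F(y)=PAP'y$ for $|Ey|<2L$. Let $\sigma:\R\to\R$ be smooth and bounded, with $0\leq\sigma'\leq1$ and $\sigma(t)=t$ near $0$. Define
$$
S(y)=F(P'y)+\chi(EP'y)\,\sigma(b\cdot y)\,a.
$$
This map satisfies (T2). As $b\cdot y=b\cdot E_iy$, it equals $B_iy$ when $|Ey|$ is small. Where $|EP'y|>L$ it coincides with $F(P'\cdot)$. Elsewhere,
$$
DS=PAP'+t\,a\otimes b+X,\qquad t=\chi\sigma'\in[0,1],\quad X=\sigma\,(a\otimes\nabla\chi)EP'.
$$
Here $X=\sum_{j\succ i}E_iXE_j\in\A$ and $|X|\leq C\gamma$. Moreover $PXP'=PXP=X$, so that
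$$
DS=(1-t)P(A+X)P'+tP(A+X)P.
$$
For small $\gamma$ these matrices lie in a polytope in $\K$, whence $B_i\in\cB$. Finally, $B_iP=B_i$, and $B_i+X=P(A+X)P\in\K$ for all small $X\in E_i\A$. So $i$ is good.

The proposition follows from Step 1 with $J=\{1,\dots,n\}$, for which $P_J=I$.
\end{proof}

\subsection{Recovery sequences and proof of the convergence theorems}
In this subsection Assumption \ref{a.1} holds. The bounds \eqref{eq:inherit} follow from Jensen's inequality and from $Ah_\xi\in F_{\rm pot}$. By Remark \ref{r.ass}(ii) we may now take $N$ invariant, so that Proposition \ref{p.trunc} applies to $\K(W)$. We add $B$ to each of the polytopes.

\begin{proposition}\label{p.rec}
For every $u\in W^{1,\infty}(D)^m$ there are $v_\e\in u+W_0^{1,1}(D)^m$ with $v_\e\to u$ in $L^1(D)^m$ and $\limsup_{\e\to0}F_\e(\w,v_\e,D)\leq\Fh(u)$.
\end{proposition}

\begin{proof}
Lemma \ref{l.erg} and (A3) have the following consequence. If $Z_\e$ is bounded in $L^\infty$ and converges in measure to $Z$, and if $|Z|<s\in\N$ on a measurable set $O\subset D$, then
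\begin{equation}\label{eq:bounded}
\limsup_{\e\to0}\int_OW(\w,\tfrac x\e,Z_\e)\dx\leq|O|\,\E[\oW_s].
\end{equation}
Indeed, the integrands are equi-integrable, and $|O\cap\{|Z_\e|>s\}|\to0$.

Fix an integer $s\geq\|\nabla u\|_\infty+3$. Let $0<\gamma<\theta<1$ and $t=1-\theta$, and take a rational $\delta\in(0,\theta)$ with $s|B_\delta-I|\leq\theta$. The theorems of Lebesgue and Vitali give finitely many disjoint balls $O_l\subset D$ and rational matrices $\xi_l$ with $|\xi_l|\leq s-2$ such that
\begin{equation}\label{eq:Vitali}
\Big|D\setminus\bigcup_lO_l\Big|+\sum_l\int_{O_l}|\nabla u-\xi_l|\dx\leq\gamma.
\end{equation}
Outside these balls we put $v_\e=u$. Consider one ball $O=O_l$ and write $\xi=\xi_l$. Below, $C$ does not depend on $\gamma,\theta,\delta$.

\smallskip
{\bf Step 1.} Truncation of the corrector.

Let $u_\e=\xi x+\e\phi_\xi(\cdot/\e)$. Then $u_\e\to\xi x$ in $L^1(O)^m$ and $W(\w,\frac\cdot\e,\nabla u_\e)\rightharpoonup\Wh(\xi)$ in $L^1(O)$. By (P) and Poincar\'e's inequality, $\pi u_\e$ is bounded in $W^{1,p}(O)^m$. Rescale the map $T$ of Proposition \ref{p.trunc} so that it equals $B_\delta$ on a neighbourhood of $\xi\overline O$. Then $w_\e:=T(u_\e)-B_\delta\xi x\to0$ in $L^1(O)^m$.

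By (T1) and Remark \ref{r.ass}(i), the energy densities of $T(u_\e)$ are equi-integrable. Outside sets of vanishing measure we have $\nabla[T(u_\e)]=B_\delta\nabla u_\e$. By convexity, $\oW(\w,B_\delta\zeta)\leq(1+C\delta)\oW(\w,\zeta)+\delta\Lambda(\w)$, with $\Lambda$ independent of $\delta$. Hence
\begin{equation}\label{eq:Tu}
\limsup_{\e\to0}F_\e(\w,T(u_\e),O)\leq|O|(\Wh(\xi)+C\delta).
\end{equation}

{\bf Step 2.} Boundary values.

Let $O'\subset O$ be the concentric ball of measure $t|O|$, and let $\eta_\e$ be given by Lemma \ref{l.cut} for the function $|\pi u_\e|$. By (T2), $w_\e\otimes\nabla\eta_\e$ is bounded in $L^\infty(O)$, and it tends to $0$ in $L^1(O)$. Set $v_\e=u+t\eta_\e w_\e$ on $O$. Then $v_\e-u\in W_0^{1,1}(O)^m$ tends to $0$ in $L^1$, and
$$
\nabla v_\e=t\eta_\e\nabla[T(u_\e)]+t(1-\eta_\e)B_\delta\xi+\theta Z_\e,\qquad Z_\e=\nabla u+\frac t\theta\big(\nabla u-B_\delta\xi+w_\e\otimes\nabla\eta_\e\big).
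$$
This is a convex combination. The sequence $Z_\e$ is bounded in $L^\infty$ and converges in measure to some $Z$. We have $|Z|<s$ where $|\nabla u-\xi|\leq\theta$, and $|Z|<s_\theta$ everywhere, for an integer $s_\theta$ depending only on $s$ and $\theta$. Also $|B_\delta\xi|<s$. From \eqref{eq:bounded}, \eqref{eq:Tu} and Chebyshev's inequality we infer
$$
\limsup_{\e\to0}F_\e(\w,v_\e,O)\leq|O|(\Wh(\xi)+C\theta)+\E[\oW_{s_\theta}]\int_O|\nabla u-\xi|\dx.
$$

{\bf Step 3.} Conclusion.

We sum over the balls and use \eqref{eq:Vitali} and the local Lipschitz continuity of $\Wh$. This gives
$$
\limsup_{\e\to0}F_\e(\w,v_\e,D)\leq\Fh(u)+C\theta+\gamma\,\E[\oW_{s_\theta}].
$$
Let first $\gamma\to0$, then $\theta\to0$, and pass to a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.free} and \ref{t.Dir}]
Suppose first that there are no forces. The lower bounds and the weak compactness follow from Proposition \ref{p.RS}(ii), Poincar\'e's inequality and the weak closedness of $g+W^{1,1}_0(D)^m$. Proposition \ref{p.rec} gives the upper bounds at Lipschitz maps. They extend to all maps of finite energy by Lemma \ref{l.approx}, since the $\Gamma$-limsup is lower semicontinuous.

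For $u\in g+W^{1,1}_0(D)^m$, the Sobolev and Fenchel--Young inequalities and (A3) yield
$$
\Big|\int_Df_\e\cdot u\dx\Big|\leq C(1+\|\nabla u\|_{L^1})\leq\tfrac12F_\e(\w,u,D)+C.
$$
So an upper bound on $F_{\e,f_\e,g}$ implies one on $F_\e$. Weak convergence in $W^{1,1}(D)$ implies strong convergence in $L^{d/(d-1)}(D)$ by \cite[Theorem B.1]{RR}. Hence the force terms converge along $L^1$-convergent sequences of bounded energy, and the general case follows.
\end{proof}

\subsection{Necessity of the projection property}
Throughout this subsection $d\geq3$, $d-1<p<d<q$, and $\K:=\K_M$ does not have the projection property on the $M$-stable subspace $N$. In particular $m\geq2$. We call a smooth map $T:\R^m\to\R^m$ \emph{admissible} if $DT\in\K$ everywhere. Admissible maps have a common Lipschitz constant, and their mollifications are admissible.

We first show that an admissible map which is close to the identity on a certain finite set grows almost as fast as possible along a certain line in $N$.

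\begin{lemma}\label{l.obstruction}
There are $v\in N\setminus\{0\}$, $\lambda\in\R^m$, a finite set $Y\subset\R^m$ and $\kappa,C_0>0$ such that:
\begin{itemize}
\item[(i)] $\lambda\cdot Av\leq1$ for all $A\in\K$;
\item[(ii)] if $T$ is admissible and $|T(y)-y|\leq4\kappa$ on $Y$, then $\pm\lambda\cdot T(\pm Rv)\geq\frac34R-C_0$ for all $R>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements of $\K$ are contractions for the norm $\|y\|=\max_{A\in\K}|Ay|$. We shall choose $v$ and $\lambda$ with $\|v\|=1$ and $\lambda\cdot y\leq\|y\|$ for all $y$, which gives (i). We shall also find $\delta>0$ such that every admissible $T$ satisfies
\begin{equation}\label{eq:slope}
|DT(0)-I|\leq\delta\quad\Longrightarrow\quad\lambda\cdot DT(sv)v\geq\tfrac34\ \text{ for all }s\in\R.
\end{equation}
This implies (ii). Indeed, let $Y$ be a $\kappa$-net in the unit ball and let $T$ be as in (ii). Then $|T(y)-y|\leq C\kappa$ on that ball. The mollification $\widetilde T$ of $T$ at scale one satisfies $|D\widetilde T(0)-I|\leq C\kappa$ and $|\widetilde T(0)|+\|\widetilde T-T\|_\infty\leq C$. For small $\kappa$ we can apply \eqref{eq:slope} to $\widetilde T$ and integrate in $s$.

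Let $Z\subset N+iN$ be an invariant subspace that is not the kernel of a projection in $\K$.

\smallskip
{\bf Case 1:} $Z=\overline Z$. Then $Z=U+iU$ for a real invariant subspace $U\subset N$. Let $\Pi$ be the orthogonal projection onto $U^\perp$. The set $\K_U=\{A\in\K:\Pi A=\Pi\}$ is compact, convex, closed under products and contains $I$. Choose $A\in\K_U$ with $\dim AU$ minimal. Since $I-A$ maps into $U$, the equality $AU=\{0\}$ would make $A$ a projection with kernel $U$. So there is $0\neq w\in AU\subset U$, and minimality gives $0\notin\K_Uw$.

Scale $w$ so that the minimum of $\|\cdot\|$ on $\K_Uw$ equals $1$, and let it be attained at $v\in U$. Separating $\K_Uw$ from the open unit ball, we find $\lambda$ with $\lambda\cdot y\leq\|y\|$ on $\R^m$ and $\lambda\cdot y\geq1$ on $\K_Uw\supset\K_Uv$. By compactness, $\lambda\cdot Av\geq\frac34$ for all $A\in\K$ with $\Pi A$ close enough to $\Pi$. If $T$ is admissible, then $\Pi\,DT\,v=0$, so $\Pi T$ is invariant under translations along $v$. Thus $\Pi DT(sv)=\Pi DT(0)$, and \eqref{eq:slope} follows.

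\smallskip
{\bf Case 2:} $Z\neq\overline Z$. Then $U=Z\cap\R^m$ is a proper subspace of $U'=\{{\rm Re}\,z:z\in Z\}\subset N$. Choose $v={\rm Re}\,z$, $z\in Z$, with $\|v\|=\min_{y\in U}\|v-y\|=1$. Choose $\lambda\perp U$ with $\lambda\cdot v=1$ and $\lambda\cdot y\leq\|y\|$ for all $y$.

Let $T$ be admissible and let $\mu$ be a complex linear form vanishing on $\overline Z$. The function $f(\zeta)=\mu(T({\rm Re}(\zeta z)))$ on $\mathbb C$ satisfies $\partial_{\bar\zeta}f=\frac12\mu(DT\,\bar z)=0$, because $\overline Z$ is invariant. Being entire and Lipschitz, $f$ is affine. As $\mu$ is arbitrary, $DT(sv)v-DT(0)v\in\overline Z\cap\R^m=U$. Hence $\lambda\cdot DT(sv)v=\lambda\cdot DT(0)v$, and \eqref{eq:slope} follows again.
\end{proof}

Next we show that admissibility can be enforced, up to a small error, by finitely many cubes joined at finitely many boundary points. Functions in $W^{1,q}(Q)$ are identified with their continuous representatives on $\overline Q$.

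\begin{lemma}\label{l.network}
Let $Y'\subset\R^m$ be finite. There are $\eta>0$, a finite set $X\subset\partial Q$ and Lipschitz maps $\psi_1,\dots,\psi_n:\overline Q\to\R^m$, constant near each point of $X$, such that $Y'':=\bigcup_c\psi_c(X)$ contains $Y'$ and the following holds. If $u_1,\dots,u_n\in W^{1,q}(Q)^m$ and $\beta:Y''\to\R^m$ satisfy
\begin{equation}\label{eq:network}
\int_Q\dist(\nabla u_c,M(\nabla\psi_c))^q\dx\leq\eta,\qquad|u_c(z)-\beta(\psi_c(z))|\leq\eta\qquad(c\leq n,\ z\in X),
\end{equation}
then there is an admissible $T$ with $|T-\beta|\leq\kappa$ on $Y'$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the $\mathbb Q$-linear span of $\mathbb Q^m\cup Y'$. Enumerate as $(y_c,\xi_c)_{c\in\N}$ all pairs in $\R^m\times\R^{m\times d}$ for which $y_c$ and the columns of $\xi_c$ lie in $\mathcal Y$. Enumerate the rational points of $\partial Q$ as $(z_l)_{l\in\N}$. By modifying the identity in small balls we obtain maps $\chi_n:\overline Q\to\R^d$ with a common Lipschitz constant such that $\chi_n=z_l$ near $z_l$ for $l\leq n$, and $\chi_n={\rm id}$ outside a set of measure at most $1/n$. We claim that, for large $n$, one can take
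$$
\psi_c=y_c+\xi_c\chi_n\quad(c\leq n),\qquad X=\{z_1,\dots,z_n\},\qquad\eta=1/n.
$$
The corresponding sets $Y''$ increase to $\mathcal Y$.

Suppose that for infinitely many $n$ some $u_{n,c}$ and $\beta_n$ satisfy \eqref{eq:network} but not the conclusion. Subtracting a constant, we assume $\beta_n(0)=0$. For fixed $c$, (M3) gives $\dist(\nabla u_{n,c},M(\xi_c))\to0$ in $L^q(Q)$. For $y,y'\in\mathcal Y$, the pair
\begin{equation}\label{eq:pair}
(y_c,\xi_c)=\big(\tfrac12(y+y'),\,(y'-y)\otimes e_1\big)
\end{equation}
produces the values $y$ and $y'$ at the points $\mp\frac12e_1$. Taking $y'=0$, Morrey's inequality shows that $\beta_n(y)$ is bounded for every $y\in\mathcal Y$. Hence $u_{n,c}$ is bounded in $W^{1,q}(Q)^m$ for every $c$.

Along a subsequence, $\beta_n\to T$ pointwise on $\mathcal Y$, and $u_{n,c}\to u_c$ weakly and uniformly for every $c$. We have $u_c(z_l)=T(y_c+\xi_cz_l)$ for all $l$, and $\nabla u_c\in M(\xi_c)$ a.e.\ by convexity. Since $|\zeta|\leq C|\xi|$ for $\zeta\in M(\xi)$, the pairs \eqref{eq:pair} show that $T$ is Lipschitz. We extend it continuously to $\R^m$. With $\mathbf n$ the outer normal, the divergence theorem gives
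\begin{equation}\label{eq:flux}
\int_{\partial Q}T(y+\xi z)\otimes\mathbf n\,\mathrm d\mathcal H^{d-1}(z)\in M(\xi),
\end{equation}
first for $(y,\xi)=(y_c,\xi_c)$, and then for all pairs by continuity.

By convexity, every mollification $\widetilde T$ of $T$ satisfies \eqref{eq:flux}, that is, $\int_QD\widetilde T(y+\xi z)\xi\,\mathrm dz\in M(\xi)$. Replace $\xi$ by $t\xi$, divide by $t$ and let $t\downarrow0$. This yields $D\widetilde T(y)\xi\in M(\xi)$, so $\widetilde T$ is admissible. We may assume $|\widetilde T-T|\leq\kappa/2$. Then $|\widetilde T-\beta_n|\leq\kappa$ on $Y'$ for large $n$ in the subsequence, a contradiction.
\end{proof}

We now place infinitely many such networks in one periodicity cell. The resulting medium has two states of finite energy that cannot occur in the same row of cells. Let
$$
H=\{x\in Q:\tfrac14<x_d<\tfrac13\},\qquad Q_l=(-\tfrac12,l+\tfrac12)\times(-\tfrac12,\tfrac12)^{d-1}\quad(l\in\N).
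$$

\begin{proposition}\label{p.medium}
There exist
\begin{itemize}
\item a connected set $G$ with $H\subset G\subset Q$, which is a finite union of convex open sets,
\item periodic maps $\phi^\pm\in W^{1,1}_{\rm loc}(\R^d)^m$, smooth with bounded gradient on $G$, with $\int_H\partial_1\phi^\pm\dx=0$,
\item a periodic integrand $V$, convex in $\xi$, satisfying \eqref{eq:growth} and $V(x,\zeta)\leq CV(x,\xi)$ for $\zeta\in M(\xi)$,
\end{itemize}
such that for every $\xi_0\in\R^{m\times d}$ the maps $\Phi^\pm=\pm\xi_0x+\phi^\pm$ have the following properties.
\begin{itemize}
\item[(i)] $V(\cdot,\nabla\Phi^\pm)\in L^1(Q)$.
\item[(ii)] If $w\in W^{1,1}(Q_l)^m$ and $c^\pm\in\R^m$ satisfy
\begin{equation}\label{eq:close}
|w-\Phi^+-c^+|\leq\kappa\quad\text{and}\quad|w(\cdot+le_1)-\Phi^--c^-|\leq\kappa\qquad\text{a.e. in }G,
\end{equation}
then $\int_{Q_l}V(x,\nabla w)\dx=+\infty$.
\end{itemize}
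\end{proposition}

\begin{proof}
The state of a cell is recorded on finitely many cones with a common vertex. The $k$-th device, placed very close to the vertex, amplifies it to a displacement of order $2^k$, and a thin rod passes this displacement to the other cells of the row.

For $y\in\R^m$ and a parameter $R$, define $\alpha^\pm(j,y)$ by the table
$$
\begin{array}{c|ccc}
&j=+&j=-&j=*\\\hline
\alpha^+(j,y)&y&0&y\\
\alpha^-(j,y)&0&y&y-Rv
\end{array}
$$
The first two columns do not depend on $R$.

\smallskip
{\bf Step 1.} The cones.

Write $x=(x',x_d)$. For $\nu\in\{+,-\}\times Y$, choose open balls $B_\nu\Subset\{|x'|<\frac14\}\subset\R^{d-1}$ with disjoint closures, and set
$$
\Gamma_\nu=\{x:x_d>0,\ x'/x_d\in B_\nu\},\qquad G=H\cup\bigcup_\nu\big(\Gamma_\nu\cap\{x_d<\tfrac13\}\big).
$$
Let $g^\pm:\R^d\setminus\{0\}\to\R^m$ be smooth, positively $0$-homogeneous, zero outside $\{|x'|<x_d/4\}$, and equal to $\alpha^\pm(\nu)$ near $\overline{\Gamma_\nu}\setminus\{0\}$. Multiply $g^\pm$ by a smooth function of $x_d$ that equals $1$ for $x_d\leq\frac13$ and $0$ for $x_d\geq\frac25$. The resulting maps $\phi_0^\pm$ have compact support in $Q$ and satisfy $|\nabla\phi_0^\pm|\leq C/|x|$. So they belong to $W^{1,p}_0(Q)^m$. They are smooth with bounded gradient on $G$, and $\int_H\partial_1\phi^\pm_0\dx=0$.

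\smallskip
{\bf Step 2.} The $k$-th device at unit scale.

Fix $k\in\N$ and $R=2^k$, and apply Lemma \ref{l.network} with $Y'=Y\cup\{0,Rv,-Rv\}$. A \emph{node} is an element of $\{+,-,*\}\times Y''$, where we identify
$$
\nu_{\rm out}:=(+,Rv)\sim(*,Rv)\qquad\text{and}\qquad(-,-Rv)\sim(*,0).
$$
By the table, $\alpha^\pm$ are well defined on nodes.

We work in the slab $S=\{1<x_d<2\}$. The line $\ell=\R e_1+e_2+\frac32e_d$ lies in $S$ at positive distance from the supports of $g^\pm$. Choose disjoint closed cubes $Q_{j,c}=h_{j,c}(\overline Q)\subset S$, for $j\in\{+,-,*\}$ and $c\leq n$, which avoid $\ell$ and the closed cones. Here $h_{j,c}$ is a dilation followed by a translation. Let $\Sigma_k$ be the union of these cubes, and put $\Xi_k=\nabla(\psi_c\circ h_{j,c}^{-1})$ on $Q_{j,c}$.

We assign \emph{contact points} to the nodes. For $z\in X$, the point $h_{j,c}(z)$ is assigned to $(j,\psi_c(z))$. Each $\nu\in\{+,-\}\times Y$ also receives a point of $S\cap\partial\Gamma_\nu$, and $\nu_{\rm out}$ also receives a point of $\ell$.

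Since $d\geq3$, the complement in $S$ of the cubes, the closed cones and $\ell$ is connected, and it stays connected when finitely many segments are removed. We can therefore join the contact points of each node by a connected finite union of segments in $S$. These sets can be taken pairwise disjoint, and such that they meet the cubes, the closed cones and $\ell$ only at their own contact points. Let $O_\nu$ be the open $\varrho$-neighbourhood of the set belonging to $\nu$, with $\varrho$ small, and let $O^k=\bigcup_\nu O_\nu$.

Points have zero $(d-1)$-capacity in $\R^{d-1}$. So there is a Lipschitz function $\vartheta$ of $\dist(x,\ell)$, equal to $1$ near $\ell$ and supported in a tube in $S$ that avoids the supports of $g^\pm$, such that
\begin{equation}\label{eq:capacity}
R^{d-1}\int_{\{x_1=0\}}|\nabla\vartheta|^{d-1}\,\mathrm d\mathcal H^{d-1}\leq2^{-k}.
\end{equation}
Put $b^+=g^++R\vartheta v$ and $b^-=g^-$. The \emph{rod} $Z_k$ is an open cylinder around $\ell$, so thin that $\vartheta=1$ on it and that $O_{\nu_{\rm out}}$ contains a piece $Z_k\cap\{s<x_1<s'\}$ with $s<s'$.

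There are Lipschitz maps $\varphi_k^\pm:S\to\R^m$ with
\begin{align*}
\varphi_k^\pm&=b^\pm&&\text{on the cones, on $Z_k$ and outside a compact subset of $S$},\\
\varphi_k^\pm&=\alpha^\pm(j,\psi_c\circ h_{j,c}^{-1})&&\text{on }Q_{j,c},\\
\varphi_k^\pm&=\alpha^\pm(\nu)&&\text{on }O_\nu.
\end{align*}
Indeed, if $\varrho$ and the rod are thin enough, different prescriptions meet only near contact points, and there they all equal the constant $\alpha^\pm(\nu)$. So the prescribed function is Lipschitz and can be extended. By the table and (M1),
\begin{equation}\label{eq:free}
\nabla\varphi_k^\pm\in M(\Xi_k)\ \text{ a.e. on }\Sigma_k,\qquad\nabla\varphi_k^\pm=0\ \text{ on }O^k\cup Z_k.
\end{equation}

We claim that there is $\eta_k>0$ with the following property. If $w$ is a $W^{1,1}$-map on an open set containing $\Sigma_k\cup O^k$ and
\begin{equation}\label{eq:device}
\int_{\Sigma_k}\dist(\nabla w,M(\Xi_k))^q\dx+\int_{O^k}|\nabla w|^q\dx\leq\eta_k,
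\end{equation}
then there are vectors $\beta(\nu)$ and admissible maps $T^+,T^-,T^*$ such that
\begin{equation}\label{eq:readout}
|w-\beta(\nu)|\leq\kappa\ \text{ on }O_\nu,\qquad|T^j(y)-\beta(j,y)|\leq\kappa\ \text{ for }y\in Y'.
\end{equation}
To see this, let $\beta(\nu)$ be the mean of $w$ over $O_\nu$. This set is a connected finite union of convex open sets. For small $\eta_k$, Morrey's inequality thus gives $|w-\beta(\nu)|\leq\min\{\kappa,\eta\}$ on $O_\nu$, in particular near the contact points. After decreasing $\eta_k$, Lemma \ref{l.network} applies for each $j$ to $u_c=w\circ h_{j,c}$ and $\beta(j,\cdot)$.

\smallskip
{\bf Step 3.} The medium.

Let $\rho_0=\frac18$, and choose successively $\rho_k<\rho_{k-1}/2$ as specified below. Define $\phi_k^\pm=(\varphi_k^\pm-g^\pm)(\cdot/\rho_k)$ on $Q\cap\rho_kS$, and $\phi_k^\pm=0$ on the rest of $Q$. This map is the sum of $(\varphi_k^\pm-b^\pm)(\cdot/\rho_k)$ and, for the upper sign, $2^k\vartheta(\cdot/\rho_k)v$. We take $\rho_k$ so small that
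\begin{itemize}
\item $\rho_k(\Sigma_k\cup O^k)$ and the support of the first summand are compactly contained in $Q$, and the second summand vanishes near the faces of $Q$ parallel to $e_1$;
\item the gradient of the first summand has $L^p$-norm at most $2^{-k}$, which is possible as $p<d$;
\item $k\rho_k^{q-d}\leq\eta_k$, which is possible as $q>d$.
\end{itemize}
Then $\phi_k^\pm$ extends to a periodic Lipschitz map. The integral in \eqref{eq:capacity} is scale invariant, and $\pi v=0$. Hence
$$
\int_Q|\nabla\phi_k^\pm|^{d-1}+|\pi\nabla\phi_k^\pm|^p\dx\leq C2^{-k}.
$$
The slabs $\rho_kS$ are disjoint, and all $\phi^\pm_k$ vanish on $Q\cap\{x_d<0\}$. Therefore $\phi^\pm=\sum_{k\geq0}\phi_k^\pm$ converges in the space of periodic $W^{1,d-1}$-maps, and $\pi\nabla\phi^\pm\in L^p(Q)$. On $G$ we have $\phi^\pm=\phi_0^\pm$.

For $x\in Q$ we define
\begin{align*}
V(x,\xi)&=|\xi|^{d-1}+|\pi\xi|^p+a_0(x)|\xi|^q+\sum_{k\geq1}\mathbf 1_{\rho_k\Sigma_k}(x)\dist\big(\xi,M(\rho_k^{-1}\Xi_k(x/\rho_k))\big)^q,\\
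a_0&=\sum_{k\geq1}\Big(\mathbf 1_{\rho_kO^k}+\frac{2^{-k}}{|Q\cap\rho_kZ_k|}\mathbf 1_{\rho_kZ_k}\Big)\in L^1(Q),
\end{align*}
and we extend $V$ periodically. It is convex in $\xi$. It satisfies \eqref{eq:growth}, because all values of $M$ contain $0$. Property (i) follows from \eqref{eq:free}.

Let $L$ be the Lipschitz constant of $M$. For $\zeta\in M(\xi)$ and any matrix $\Xi$ we have
$$
|\zeta|\leq L|\xi|,\qquad|\pi\zeta|\leq L|\pi\xi|,\qquad\dist(\zeta,M(\Xi))\leq L\dist(\xi,M(\Xi)).
$$
The first inequality compares $M(\xi)$ with $M(0)=\{0\}$. The second compares it with $M(\xi-\pi\xi)$ and uses the stability of $N$. The third compares it with $M(\xi')\subset M(\Xi)$, where $\xi'$ is the point of $M(\Xi)$ nearest to $\xi$. Thus $V(x,\zeta)\leq CV(x,\xi)$.

\smallskip
{\bf Step 4.} Proof of (ii).

Suppose that \eqref{eq:close} holds and $\mathcal E=\int_{Q_l}V(x,\nabla w)\dx<\infty$. Let $k\geq\mathcal E$ be large and $R=2^k$. The constants below do not depend on $k$. For the maps
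$$
w^+(x)=w(\rho_kx)-c^+,\qquad w^-(x)=w(\rho_kx+le_1)-c^-,
$$
the left-hand side of \eqref{eq:device} is at most $\rho_k^{q-d}\mathcal E\leq\eta_k$. So \eqref{eq:readout} holds for each of them. By \eqref{eq:close}, we have $|w^\pm-\alpha^\pm(\nu)|\leq\kappa+C\rho_k\leq2\kappa$ on the nonempty open set $\Gamma_\nu\cap O_\nu$, for every $\nu\in\{+,-\}\times Y$.

For $w^+$ this gives $|T^+(y)-y|\leq4\kappa$ on $Y$. Lemma \ref{l.obstruction}(ii) and \eqref{eq:readout} yield
$$
\lambda\cdot w^+\geq\tfrac34R-C\qquad\text{on }O_{\nu_{\rm out}}.
$$
For $w^-$ it gives $|T^-(y)-y|\leq4\kappa$ on $Y$, and thus $\lambda\cdot T^-(-Rv)\leq-\frac34R+C_0$. Since $(-,-Rv)\sim(*,0)$, we get $\lambda\cdot T^*(0)\leq-\frac34R+C$. By Lemma \ref{l.obstruction}(i), $\lambda\cdot(T^*(Rv)-T^*(0))\leq R$. Since $(*,Rv)\sim\nu_{\rm out}$, it follows that
$$
\lambda\cdot w^-\leq\tfrac14R+C\qquad\text{on }O_{\nu_{\rm out}}.
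$$
Consequently, on almost every line in $\rho_kZ_k$ parallel to $e_1$, the function $\lambda\cdot w$ changes by at least $R/2-C$ along a segment of length $l$ in $Q_l$. The cross-section of this rod has measure $|Q\cap\rho_kZ_k|$. By H\"older's inequality,
$$
\mathcal E\geq2^{-k}\,l^{1-q}\,|\lambda|^{-q}\,(2^{k-1}-C)^q.
$$
The right-hand side tends to infinity with $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.opt}]
If $W\in\mathcal W(M,N)$, then $\K_M\subset\K(W)$. So i) implies ii) by Theorem \ref{t.free}. Assume now that i) fails, and take the objects of Proposition \ref{p.medium}.

\smallskip
{\bf Step 1.} The integrand.

Let $\xi_0=K(e_1\otimes e_1+e_2\otimes e_2)$ and $\Psi=\Phi^+-\Phi^-$. We fix $K$ so large that, on $G$, $\partial_1\Psi_1>0$ and the matrix $(\partial_j\Psi_i)_{i,j\leq2}$ is invertible. Define the periodic functions
$$
\Lambda_0=V(\cdot,\nabla\Phi^+)+V(\cdot,\nabla\Phi^-),\qquad\Delta(x,\xi)=\mathbf 1_G(x)\dist\big(\xi,\co\{\nabla\Phi^-(x),\nabla\Phi^+(x)\}\big)^q\quad(x\in Q),
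$$
and set
$$
W(x,\xi)=\max\{V(x,\xi),\Lambda_0(x)\}+\Delta(x,\xi).
$$
As $\Lambda_0\in L^1(Q)$ and $\nabla\Phi^\pm$ are bounded on $G$, this integrand satisfies \eqref{eq:growth} and belongs to $\mathcal W(M,N)$. We have $W\geq\Lambda_0+\Delta$ and $W(\cdot,\nabla\Phi^\pm)=\Lambda_0$. Hence
\begin{equation}\label{eq:flat}
\Wh(\pm\xi_0)=\int_Q\Lambda_0\dx.
\end{equation}

{\bf Step 2.} The mean gradient selects the state. We claim that, for either sign,
\begin{equation}\label{eq:select}
\int_G\Delta(x,\nabla w_n)\dx\to0,\quad\int_H\partial_1w_n\dx\to\pm K|H|e_1\quad\Longrightarrow\quad\inf_{c\in\R^m}\|w_n-\Phi^\pm-c\|_{L^\infty(G)}\to0.
\end{equation}
After subtracting constants, $w_n$ is bounded in $W^{1,q}(G)^m$. Every subsequence thus has a further subsequence converging weakly and uniformly on $G$ to some $w$. By convexity, $\nabla(w-\Phi^-)=t\nabla\Psi$ for a measurable $t:G\to[0,1]$. Taking the curl gives $\partial_it\,\partial_j\Psi=\partial_jt\,\partial_i\Psi$ in the sense of distributions. By the choice of $K$, the case $(i,j)=(1,2)$ yields $\partial_1t=\partial_2t=0$, and then the case $j=1$ yields $\nabla t=0$. So $t$ is constant, and $\int_H\partial_1w\dx=(2t-1)K|H|e_1$. Hence $t=1$ or $t=0$ according to the sign, which proves \eqref{eq:select}.

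\smallskip
{\bf Step 3.} A map without a recovery sequence.

Choose open cubes $D^+$ and $D^-=D^++se_1$, $s>0$, with disjoint closures and with $\co(D^+\cup D^-)\Subset D$. Let $u$ be a Lipschitz map with $\nabla u=\pm\xi_0$ on $D^\pm$. Suppose that, along some sequence $\e\to0$, we have $u_\e\to u$ in $L^1(D)^m$ and $\limsup F_\e(\w,u_\e,D)\leq\Fh(u)$. Apply Proposition \ref{p.RS}(ii) on $D^+$, $D^-$ and $D\setminus\overline{D^+\cup D^-}$. It gives $F_\e(\w,u_\e,D^\pm)\to|D^\pm|\Wh(\pm\xi_0)$. By \eqref{eq:flat} and $W\geq\Lambda_0+\Delta$,
\begin{equation}\label{eq:Delta}
\int_{D^\pm}\Delta(\tfrac x\e+\w,\nabla u_\e)\dx\to0.
\end{equation}
Let $l=\lfloor s/\e\rfloor$, and let $I_\e$ be the set of $z\in\mathbb Z^d-\w$ with $\e(z+Q)\subset D^+$ and $\e(z+le_1+Q)\subset D^-$. Then $\e^d\#I_\e\to|D^+|$. Define
$$
w_\e(x)=\frac1{\e\,\#I_\e}\sum_{z\in I_\e}u_\e(\e(z+x)),\qquad x\in Q_l.
$$
By convexity, $\int_{Q_l}V(x,\nabla w_\e)\dx<\infty$ for small $\e$. By convexity and \eqref{eq:Delta}, both $w_\e$ and $w_\e(\cdot+le_1)$ satisfy the first hypothesis in \eqref{eq:select}.

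They satisfy the second one with the signs $+$ and $-$, respectively. Indeed, the periodic extension $\chi_H$ of $\mathbf 1_H$ depends only on $x_d$. Therefore $\chi_H(\frac\cdot\e+\w)\partial_1u_\e=\partial_1(\chi_H(\frac\cdot\e+\w)u_\e)$ converges to $|H|\partial_1u$ in the sense of distributions. By \eqref{eq:growth} it also converges weakly in $L^2(D)^m$. It remains to integrate over the cells used in the average, whose unions converge in measure to $D^+$ and $D^-$.

Thus $w_\e$ satisfies \eqref{eq:close} for small $\e$, contradicting Proposition \ref{p.medium}(ii).

\smallskip
{\bf Step 4.} Conclusion.

By Proposition \ref{p.RS} and Lemma \ref{l.erg}, the $\Gamma$-limit at the map $\xi x$ exists and equals $|D|\Wh(\xi)$ for rational $\xi$. This extends to all $\xi$, by the lower bound and the lower semicontinuity of the $\Gamma$-limsup. If a subsequence $\Gamma$-converged to $\int_Df(\nabla u)\dx$, we would therefore have $f=\Wh$. Step 3 excludes this.
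\end{proof}

\subsection{Differentiability and Euler--Lagrange equations}
Instead of using Orlicz spaces, we vary the minimizer towards bounded competitors.

\begin{proof}[Proof of Proposition \ref{p.EL}]
i) Let $\eta\in\partial\Wh(\xi)$, $h=h_\xi$ and $\sigma=\partial_\xi\oW(\cdot,\xi+h)$. For $\zeta\in\R^{m\times d}$ and $t\in(0,1]$, we test $\Wh(\xi+t\zeta)$ with $(1-t)h$ and find
$$
\langle\eta,\zeta\rangle\leq\E\Big[\frac{\oW(\cdot,\xi+h+t(\zeta-h))-\oW(\cdot,\xi+h)}t\Big].
$$
The quotient is integrable for $t=1$ by (A3), and it decreases to $\langle\sigma,\zeta-h\rangle$ as $t\downarrow0$. By monotone convergence, this limit is integrable, with expectation at least $\langle\eta,\zeta\rangle$. Since $\zeta$ is arbitrary, $\langle\sigma,h\rangle$ and $\sigma$ are integrable, and $\langle\eta-\E[\sigma],\zeta\rangle\leq-\E[\langle\sigma,h\rangle]$ for all $\zeta$. This forces $\eta=\E[\sigma]$. A finite convex function with single-valued subdifferential is of class $C^1$.

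ii) Let $\sigma=\partial_\xi W(\w,\frac\cdot\e,\nabla u)$, and let $u+\varphi$ have finite energy. The same argument, applied to $u+t\varphi$, shows that $\langle\sigma,\nabla\varphi\rangle\in L^1(D)$ and proves the inequality. For $\psi\in W_0^{1,\infty}(D)^m$ we may take $\varphi=g-u+s\psi$ with any $s\in\R$. An affine function of $s$ that is nonnegative on $\R$ is constant, which gives the equation for $\psi$. By i), the argument applies to $\Wh$ as well.
\end{proof}

\appendix

\section{Two lemmas on convex semigroups}

We use Burnside's theorem \cite{RaRo}: a unital algebra of linear maps on a finite-dimensional complex space without nontrivial invariant subspaces contains all linear maps. The block structure in (b) below is of the type familiar from incidence algebras, see e.g.\ \cite{IK}. The point of the lemma is (c), which places the projections in $\K$ and not only in its span.

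\begin{lemma}\label{l.structure}
Let $\K$ be a convex semigroup with the projection property on an invariant subspace $N$, and let $\A={\rm span}\,\K$. There are nonzero projections $E_1,\dots,E_n\in\A$ with ranges $V_i$, and a partial order $\preceq$ on $\{1,\dots,n\}$ with $i\preceq j\Rightarrow i\leq j$, such that:
\begin{itemize}
\item[(a)] $E_iE_j=0$ for $i\neq j$, $N=V_1\oplus\dots\oplus V_n$, and $A\mapsto E_iAE_i$ is multiplicative on $\A$;
\item[(b)] $E_i\A E_j=E_i\R^{m\times m}E_j$ if $i\preceq j$, and $E_i\A E_j=\{0\}$ otherwise;
\item[(c)] $P_J:=I-\sum_{i\notin J}E_i\in\K$ for every upper set $J$, that is, whenever $i\in J$ and $i\preceq j$ imply $j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a maximal chain $\{0\}=U_0\subsetneq\dots\subsetneq U_n=N$ of real invariant subspaces. Let $N_k\subset U_k$ be an invariant subspace of least dimension that is not contained in $U_{k-1}$. Then $U_k=U_{k-1}+N_k$. Let $X_k\in\K$ be a projection with kernel $N_k$, and put $\Pi_0=I$ and $\Pi_k=\Pi_{k-1}X_k$. By induction, $\Pi_k$ vanishes on $U_k$ and $I-\Pi_k$ maps into $U_k$. So $\Pi_k$ is a projection with kernel $U_k$, and $\Pi_k\Pi_l=\Pi_l\Pi_k=\Pi_k$ for $l\leq k$. Consequently the matrices
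$$
E_k=\Pi_{k-1}-\Pi_k=\Pi_{k-1}(I-X_k)
$$
are mutually annihilating projections with $U_k=V_1\oplus\dots\oplus V_k$ and $V_k\subset N_k$. The map $A\mapsto E_kAE_k$ describes the action of $\A$ on $U_k/U_{k-1}\cong V_k$. This proves (a).

Every invariant subspace of $N+iN$ is the kernel of a real matrix, hence the complexification of a real invariant subspace. By maximality of the chain, $\A$ acts irreducibly on the complexification of $U_k/U_{k-1}$. Burnside's theorem gives $E_k\A E_k=E_k\R^{m\times m}E_k$. The space $E_i\A E_j$ is stable under multiplication by these full blocks from both sides, so it is either $\{0\}$ or $E_i\R^{m\times m}E_j$. We write $i\preceq j$ in the second case. This relation is reflexive and transitive. It implies $i\leq j$ because $U_j$ is invariant. This proves (b).

The invariant subspace generated by $V_k$ is $\bigoplus_{i\preceq k}V_i$. It lies in $N_k$ but not in $U_{k-1}$, so it equals $N_k$. We show by induction that $Y_k=I-\sum_{i\preceq k}E_i$ belongs to $\K$. By the induction hypothesis,
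$$
Y':=I-\sum_{i\prec k}E_i=\prod_{i\prec k}Y_i\in\K.
$$
On $N_k$, which is the range of $I-X_k$, the matrix $Y'$ agrees with $\Pi_{k-1}=I-\sum_{i<k}E_i$. Hence $Y'(I-X_k)=E_k$, that is, $Y_k=Y'X_k\in\K$. Finally, $P_J=\prod_{k\notin J}Y_k$ for every upper set $J$.
\end{proof}

\begin{lemma}\label{l.rankone}
If a convex semigroup $\K\subset\R^{l\times l}$ has nonempty interior, then its interior contains a matrix of rank one.
\end{lemma}

\begin{proof}
The closure $\mathcal C$ of $\bigcup_{t>0}t\K$ is a convex cone that is closed under products, and $\inter\mathcal C=\bigcup_{t>0}t\inter\K$. Let $A,B\in\inter\mathcal C$ and $0\neq R\in\mathcal C$. For all small $X,Y$,
$$
ARB+XRY=\tfrac12(A+X)R(B+Y)+\tfrac12(A-X)R(B-Y)\in\mathcal C.
$$
The matrices $XRY$ form a symmetric set that spans $\R^{l\times l}$, so $ARB\in\inter\mathcal C$. Taking $R=I$, we see that $\inter\mathcal C$ is closed under products.

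By density, there is $A\in\inter\mathcal C$ that is diagonalizable over $\mathbb C$ and whose eigenvalues are positive multiples of roots of unity. A power of $A$ is diagonalizable over $\R$ with positive eigenvalues. Perturbing this power, we find $B\in\mathcal C$ with distinct positive eigenvalues. If $\beta$ is the largest one, then $R=\lim_k\beta^{-k}B^k\in\mathcal C$ has rank one. So does $ARA\in\inter\mathcal C$, and a positive multiple of $ARA$ lies in $\inter\K$.
\end{proof}

\section{Approximation in energy}

The next lemma extends \cite[Lemma C.1]{RS}, from which we take the adapted partition of unity. We say that $u_n\to u$ \emph{in energy} if $u_n\to u$ in $W^{1,1}(D)^m$ and $\Fh(u_n)\to\Fh(u)<\infty$. This convergence is metrizable. For maps of finite energy converging in $W^{1,1}$, it is equivalent to the equi-integrability of $\Wh(\nabla u_n)$.

\begin{lemma}\label{l.approx}
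Under Assumption \ref{a.1}, every $u$ with $\Fh(u)<\infty$ is a limit in energy of Lipschitz maps. If $u\in g+W^{1,1}_0(D)^m$ with $g$ Lipschitz, these maps can be taken equal to $g$ on $\partial D$.
\end{lemma}

\begin{proof}
We take $N$ invariant, and treat first the unconstrained case and the case $g=0$.

\smallskip
{\bf Step 1.} Truncation.

Let $T$ be as in Proposition \ref{p.trunc}. By \eqref{eq:inherit}, (T1) and dominated convergence, $kT(u/k)\to B_\delta u$ in energy as $k\to\infty$, and $B_\delta u\to u$ in energy as $\delta\to0$. Both operations preserve zero boundary values. Moreover, $|kT(u/k)|\leq C(k+|\pi u|)$, and $\pi u\in W^{1,p}(D)^m$ by \eqref{eq:inherit}. We may therefore assume that $|u|\leq w$ on $D$ for some $0\leq w\in W^{1,p}(\R^d)$.

\smallskip
{\bf Step 2.} Regularization.

Cover $\overline D$ by finitely many balls $O_i'$, with concentric balls $O_i\Supset O_i'$. As $\partial D$ is Lipschitz, we can arrange that there are vectors $n_i$ such that, for small $h>0$,
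$$
B_h(x+hn_i)\subset D\ \text{ for }x\in\overline{O_i}\cap\overline D,\qquad B_h(x-hn_i)\cap D=\emptyset\ \text{ for }x\in\overline{O_i}\setminus D.
$$
Extend $u$ by zero, and let $\varrho_h$ be a standard mollifier supported in $B_h(0)$. Set
$$
u_{i,h}=(u*\varrho_h)(\cdot\pm hn_i),\qquad w_h=w+\sum_i(w*\varrho_h)(\cdot\pm hn_i),
$$
with the upper sign in the unconstrained case and the lower sign for zero boundary values. In the latter case $u_{i,h}=0$ on $\overline{O_i}\setminus D$. In both cases, $\nabla u_{i,h}$ is on $D\cap O_i$ a translated mollification of $\mathbf 1_D\nabla u$. So $u_{i,h}\to u$ in $W^{1,1}(D\cap O_i)^m$, and $\Wh(\nabla u_{i,h})$ is equi-integrable there by Jensen's inequality.

The functions $w_h$ are bounded in $W^{1,p}(\R^d)$, and $|u_{i,h}-u|\leq w_h$. Let $\eta_{i,h}$ be given by Lemma \ref{l.cut} for $O_i'\Subset O_i$ and $w_h$. On $\overline D$ we define $\varphi_{i,h}=\eta_{i,h}/\sum_j\eta_{j,h}$, where the denominator is at least $1$, and $u_h=\sum_i\varphi_{i,h}u_{i,h}$. This map is Lipschitz and has the required boundary values. Its gradient is
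$$
\nabla u_h=\sum_i\varphi_{i,h}\nabla u_{i,h}+Z_h,\qquad Z_h=\sum_i(u_{i,h}-u)\otimes\nabla\varphi_{i,h}.
$$
We have $Z_h\to0$ in $L^1$ and $|Z_h|\leq Cw_h\sum_j|\nabla\eta_{j,h}|\leq C$. Thus $u_h\to u$ in $W^{1,1}(D)^m$. For $t\in(0,1)$,
$$
\Wh(t\nabla u_h)\leq\sum_i\varphi_{i,h}\Wh(\nabla u_{i,h})+\Wh\big(\tfrac t{1-t}Z_h\big),
$$
and the right-hand side is equi-integrable. Hence $tu_h\to tu$ in energy as $h\to0$. Finally, $tu\to u$ in energy as $t\uparrow1$.

\smallskip
{\bf Step 3.} General boundary values.

Let $v=u-g$ and $t\in(0,1)$. By convexity, $\Wh(t\nabla v)\leq\Wh(\nabla u)+\Wh(-\frac t{1-t}\nabla g)$, so $tv$ has finite energy. By Steps 1 and 2 there are Lipschitz maps $v_n$, vanishing on $\partial D$, with $v_n\to tv$ in energy. Since
$$
\Wh(\nabla g+t\nabla v_n)\leq\Wh(\nabla v_n)+\Wh\big(\tfrac1{1-t}\nabla g\big),
$$
we get $g+tv_n\to g+t^2v$ in energy. The energy density of $g+t^2v$ is at most $\Wh(\nabla u)+\Wh(\nabla g)$. Hence $g+t^2v\to u$ in energy as $t\uparrow1$.
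\end{proof}

\end{document}
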